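\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\Y}{{\mathcal{Y}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\td}{\mathrm{td}\,}

\begin{document}

\title[Global rigidity on the cylinder: a short proof]{A short proof of the characterisation of generic global rigidity on the cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jackson and Nixon that, apart from the complete graphs on at most four vertices, the graphs of globally rigid generic frameworks on the cylinder are exactly the $2$-connected redundantly rigid graphs. Sufficiency follows from a degree count and a lemma on the distances from one point of the cylinder to three others. No recursive construction, stress matrix or machine computation is needed.
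\end{abstract}

\maketitle

\section{Introduction}

A \emph{framework} $(G,p)$ places the vertices of a finite simple graph $G=(V,E)$ at points $p(v)$ of Euclidean space. Two frameworks on $G$ are \emph{equivalent} if each edge has the same length in both, and \emph{congruent} if each pair of vertices is at the same distance in both. A framework is \emph{globally rigid} if all frameworks equivalent to it are congruent to it, and \emph{rigid} if this is true of all sufficiently close ones. The globally rigid generic frameworks in the plane were determined by the work of Hendrickson \cite{Hen}, Connelly \cite{Con}, and Jackson and Jord\'an \cite{JJ}.

In this paper all frameworks have their vertices on the cylinder $\Y=\{(x,y,z)\in\bR^3:x^2+y^2=1\}$, and distances are measured in $\bR^3$. Such a framework is \emph{generic} if its coordinates generate a field of transcendence degree $2|V|$ over $\bQ$. Nixon, Owen and Power found the rigid ones.

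\begin{thm}[\cite{NOP}]\label{thm:laman}
A generic framework $(G,p)$ on $\Y$ is rigid precisely when $G\in\{K_1,K_2,K_3\}$, or $G$ has a spanning subgraph with $2|V|-2$ edges in which any $m\geq 1$ vertices span at most $2m-2$ edges.
\end{thm}

Call $G$ \emph{rigid on $\Y$} if its generic frameworks are rigid, and \emph{redundantly rigid on $\Y$} if the deletion of any one edge leaves a rigid graph. Our subject is the following theorem of Jackson and Nixon. It was conjectured by Jackson, McCourt and Nixon \cite{JMN}, who proved necessity.

\begin{thm}[\cite{JN}]\label{thm:full}
A generic framework $(G,p)$ on $\Y$ is globally rigid precisely when $G\in\{K_1,K_2,K_3,K_4\}$, or $G$ is $2$-connected and redundantly rigid on $\Y$.
\end{thm}

The proof of sufficiency in \cite{JN} constructs the circuits of the rigidity matroid recursively, and carries a stress matrix of maximum rank through the construction. It draws on three auxiliary rigidity problems (with two coincident vertices, with one vertex free to leave $\Y$, and with prescribed ratios of heights), uses computer algebra, and passes from circuits to general graphs by an ear decomposition. The later results on the same class of graphs in normed planes \cite{DHN,ST} also depend on recursive constructions.

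We replace all of these steps by a direct proof of the following statement, in which the graph is arbitrary.

\begin{thm}\label{thm:edge}
Let $(G,p)$ and $(G,q)$ be equivalent generic frameworks on $\Y$. Suppose that the length of an edge $uv$ is algebraic over the field generated by the lengths of the other edges. Then some isometry of $\Y$ maps $p(u)$ to $q(u)$ and $p(v)$ to $q(v)$.
\end{thm}

In outline, the argument is this. We contract the edges which satisfy the conclusion of Theorem \ref{thm:edge}, and treat each contracted piece as a body with two degrees of freedom. If the lengths of the edges between bodies were dependent, then a minimal dependent set would meet some body in one, two or three edges. We show that there must be three, and that the polynomial relation between their lengths forces them to satisfy the conclusion too. They would therefore have been contracted.

The idea of reading geometric information from the relation at a vertex of degree three is due to Jackson, Jord\'an and Szabadka \cite{JJS}, who used it in the plane. Tanigawa \cite{Tan} developed it into a short proof of the planar characterisation; see also \cite{JV}. Kaszanitzky, Schulze and Tanigawa \cite{KST} applied it to periodic frameworks, and hence to the cylinder with its flat metric, which is a different problem. A similar elimination occurs in \cite[Section 7]{JN}. The new points here are that we apply the idea to contracted pieces, and that we do not need the rest of the graph to be rigid. This is why no reduction of the graph is required. Our proof of necessity is Hendrickson's argument, as adapted in \cite{JMN}, and is included for completeness.

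Section \ref{sec:rig} fixes notation. We prove Theorem \ref{thm:edge} in Section \ref{sec:faithful} and Theorem \ref{thm:full} in Section \ref{sec:global}, leaving the lemma on three distances to Section \ref{sec:three}. The only result from rigidity theory that we assume is the equivalence of rigidity and infinitesimal rigidity for generic frameworks. In particular we do not use Theorem \ref{thm:laman}, which we recover in the closing remarks.

\section{Rigidity and transcendence degree}\label{sec:rig}

We give the point $(x,y,z)\in\Y$ the coordinates $(t,z)$, where $t=x+iy=e^{i\theta}$. Then $\Y$ is an abelian group under $(t,z)+(t',z')=(tt',z+z')$, with zero element $0=(1,0)$. \emph{All sums and differences of points will be taken in this group.} The squared distance between $a,b\in\Y$ is $\phi(a-b)$, where
\[
\phi(t,z)=z^2+2-t-t^{-1}.
\]
Let $\Sigma$ be the group of the four automorphisms $(t,z)\mapsto(t^\epsilon,\eta z)$ of $\Y$, where $\epsilon,\eta\in\{1,-1\}$. Each $\rho\in\Sigma$ preserves $\phi$ and is its own inverse. The \emph{isometries} of $\Y$ are the maps $a\mapsto\rho(a)+c$ with $\rho\in\Sigma$ and $c\in\Y$, and the \emph{translations} are the maps $a\mapsto a+c$.

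For a field $K\subseteq\bC$ and points $a_1,\dots,a_k\in\Y$, let $K(a_1,\dots,a_k)$ be the field obtained by adjoining their $t$- and $z$-coordinates. The points are \emph{generic over $K$} if these $2k$ numbers are algebraically independent over $K$. Since $\bQ(i,x,y)=\bQ(i,t)$, a framework is generic exactly when its points are generic over $\bQ$.

Throughout, $G=(V,E)$ has $n$ vertices. The \emph{rigidity map} $f_G:\Y^V\to\bR^E$ is given by $f_G(p)=(\phi(p(u)-p(v)))_{uv\in E}$, and $r(G)$ denotes the maximum rank of its derivative. In the coordinates $(\theta,z)$, a tangent vector to $\Y^V$ is a map $V\to\bR^2$. As $f_G$ is invariant under translations, the constant maps lie in the kernel of $df_G$. Hence $r(G)\leq 2n-2$. We will use the following analogue of the theorem of Asimow and Roth \cite{AR}.

\begin{lem}[{\cite{NOP}; see also \cite[Theorem 2.1]{JMN}}]\label{lem:inf}
A generic framework $(G,p)$ on $\Y$ is rigid precisely when $G\in\{K_1,K_2,K_3\}$ or $\rank df_G|_p=2n-2$.
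\end{lem}

We also need a standard link between rank and transcendence degree.

\begin{lem}\label{lem:td}
Every framework $(G,q)$ on $\Y$ satisfies
\[
\td[\bQ(f_G(q)):\bQ]\leq\rank df_G|_q\leq r(G),
\]
with equality throughout if $(G,q)$ is generic.
\end{lem}

\begin{proof}
The entries of $f_G$ are Laurent polynomials over $\bQ$ in the coordinates $t_v,z_v$. Let $J$ be their Jacobian matrix. Since $\partial/\partial\theta_v=it_v\,\partial/\partial t_v$, we have $\rank df_G|_q=\rank J(q)$. Suppose that $\ell_1,\dots,\ell_s$ are algebraically independent entries of $f_G(q)$. Extend the derivations $\partial/\partial\ell_j$ of $\bQ(\ell_1,\dots,\ell_s)$ to derivations $D_j$ of $\bQ(q)$. The $s$ vectors $D_j(f_G(q))=J(q)D_j(q)$ are linearly independent, so $s\leq\rank J(q)$. This gives the first inequality, and the second holds by definition.

If $q$ is generic, then the first inequality is an equality by the Jacobian criterion for algebraic independence. So is the second, since a minor of $J$ which vanishes at $q$ vanishes identically.
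\end{proof}

\section{Faithful edges}\label{sec:faithful}

In this section we prove Theorem \ref{thm:edge}. Let $(G,p)$ be a generic framework on $\Y$ and let $(G,q)$ be equivalent to it. We say that an edge $uv$ is \emph{faithful} if
\[
q(u)-q(v)=\rho(p(u)-p(v))\quad\text{for some }\rho\in\Sigma.
\]
This is a restatement of the conclusion of Theorem \ref{thm:edge}. The element $\rho$ is unique, since $p$ is generic, and does not depend on the order of $u$ and $v$. We call it the \emph{sign} of $uv$. Our first lemma is a version of the well-known argument for global rigidity on the line.

\begin{lem}\label{lem:cycle}
If all edges of a cycle of $G$, except possibly one, are faithful, then all its edges are faithful and have the same sign.
\end{lem}

\begin{proof}
Let the cycle be $v_0v_1\dots v_sv_0$, where $v_{j-1}v_j$ is faithful with sign $(t,z)\mapsto(t^{\epsilon_j},\eta_jz)$ for $1\leq j\leq s$. Put $(t_j,z_j)=p(v_j)-p(v_{j-1})$. The edge $v_0v_s$ has the same length in both frameworks, so
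\[
\textstyle\phi\bigl(\prod_j t_j^{\epsilon_j},\sum_j\eta_jz_j\bigr)=\phi\bigl(\prod_j t_j,\sum_jz_j\bigr).
\]
The $2s$ numbers $t_j,z_j$ are algebraically independent, so this is an identity of Laurent polynomials. Setting all $z_j=0$ shows that the $\epsilon_j$ are equal, and setting all $t_j=1$ shows that the $\eta_j$ are equal. Thus the edges $v_{j-1}v_j$ have a common sign $\rho$, and summing along the path gives $q(v_s)-q(v_0)=\rho(p(v_s)-p(v_0))$.
\end{proof}

We say that points of $\Y$ are \emph{separated} if no two have the same $t$-coordinate and no two have the same $z$-coordinate. The next lemma does not involve graphs, and will be proved in Section \ref{sec:three}.

\begin{lem}\label{lem:three}
Let $K\subseteq\bC$ be a field, let $1\leq d\leq 3$, and let $a_1,\dots,a_d$ and $b_1,\dots,b_d$ be two sequences of separated points of $\Y$. Let $a\in\Y$ be generic over $K(a_1,\dots,a_d)$ and $b\in\Y$ be generic over $K(b_1,\dots,b_d)$. Suppose that $\phi(a-a_j)=\phi(b-b_j)$ for $1\leq j\leq d$, and that these $d$ numbers are algebraically dependent over $K$. Then $d=3$, and there is a $\rho\in\Sigma$ such that $b-b_j=\rho(a-a_j)$ for all $j$.
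\end{lem}

\begin{proof}[{\bf Proof of Theorem \ref{thm:edge}}]
Let $\ell_e$ be the squared length of the edge $e$ in the two frameworks. Let $V_1,\dots,V_k$ be the vertex sets of the components of the spanning subgraph of $G$ formed by the faithful edges. We call these sets \emph{parts}, and call an edge \emph{crossing} if its ends are in different parts. Choose a vertex $w_i\in V_i$ for each $i$.

Let $L$ be the field generated over $\bQ$ by the points $p(u)-p(v)$ with $u,v$ in the same part. It is already generated by the differences along faithful edges, so we obtain the same field if we replace $p$ by $q$. It is also generated by the $n-k$ points $p(v)-p(w_i)$ with $1\leq i\leq k$ and $v\in V_i-w_i$, so $\td[L:\bQ]\leq 2n-2k$. The fields
\[
\bQ(p)=L(p(w_1),\dots,p(w_k))\quad\text{and}\quad\bQ(q)=L(q(w_1),\dots,q(w_k))
\]
have transcendence degree $2n$. Hence $p(w_1),\dots,p(w_k)$ are generic over $L$, and so are $q(w_1),\dots,q(w_k)$.

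We claim that the squared lengths of the crossing edges are algebraically independent over $L$. Suppose not, and let $C$ be a minimal set of crossing edges whose squared lengths are dependent over $L$. We may assume that the parts met by $C$ are $V_1,\dots,V_m$. The numbers $\ell_e$, $e\in C$, lie in the field generated over $L$ by the $m-1$ points $p(w_i)-p(w_1)$, $2\leq i\leq m$. By minimality, $|C|-1\leq 2m-2$. Thus $2|C|<4m$, and one of these parts, say $V_1$, is met by exactly $d$ edges of $C$, where $1\leq d\leq 3$. Let these edges be $u_jv_j$, $1\leq j\leq d$, with $u_j\in V_1$ and $v_j\notin V_1$. Let $K$ be the field generated over $L$ by the squared lengths of the other edges of $C$. Those squared lengths are independent over $L$, so the $d$ numbers $\ell_{u_jv_j}$ are dependent over $K$.

We now translate the $d$ edges so that they start at $w_1$. Put
\begin{align*}
a&=p(w_1), & a_j&=p(v_j)-(p(u_j)-p(w_1)),\\
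b&=q(w_1), & b_j&=q(v_j)-(q(u_j)-q(w_1)).
\end{align*}
Then $a-a_j=p(u_j)-p(v_j)$ and $b-b_j=q(u_j)-q(v_j)$, so $\phi(a-a_j)=\phi(b-b_j)=\ell_{u_jv_j}$. The field $K(a_1,\dots,a_d)$ is contained in $L(p(w_2),\dots,p(w_k))$, so $a$ is generic over it. For $i\neq j$, the point
\[
a_i-a_j=p(v_i)-p(v_j)-p(u_i)+p(u_j)
\]
is a nontrivial integer combination of the generic points $p(v)$, because $G$ is simple. Its $t$-coordinate is therefore not $1$ and its $z$-coordinate is not $0$, so $a_1,\dots,a_d$ are separated. The same arguments apply to $b,b_1,\dots,b_d$. Lemma \ref{lem:three} now shows that the edges $u_jv_j$ are faithful. This is impossible since they are crossing, and the claim follows.

If $e$ is not crossing then $\ell_e\in L$. The claim therefore implies that an edge whose length is algebraic over the other lengths is not crossing. Its ends are joined by a path of faithful edges, so it is faithful by Lemma \ref{lem:cycle}.
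\end{proof}

\section{Globally rigid frameworks}\label{sec:global}

We first prove sufficiency, in a form which will also be useful for necessity.

\begin{lem}\label{lem:suff}
Let $G$ be $2$-connected and redundantly rigid on $\Y$, let $(G,p)$ be generic, and let $(G,q)$ be any framework on $\Y$ equivalent to $(G,p)$. Then $q=\iota\circ p$ for some isometry $\iota$ of $\Y$.
\end{lem}

\begin{proof}
For each edge $e$ the graph $G-e$ is rigid and not complete, so $r(G-e)=r(G)=2n-2$ by Lemma \ref{lem:inf}. By Lemma \ref{lem:td}, the field $\bQ(f_G(p))$ has transcendence degree $2n-2$, and each edge length is algebraic over the others.

Fix $w\in V$. After translating $q$, we may assume that $q(w)$ is generic over the countable field $\bQ(f_G(p))=\bQ(f_G(q))$. Then $\bQ(q)$ has transcendence degree $2n$, so $(G,q)$ is generic. By Theorem \ref{thm:edge}, every edge is faithful. Any two edges of a $2$-connected graph lie on a common cycle, so all edges have the same sign $\rho$ by Lemma \ref{lem:cycle}. As $G$ is connected, $q(v)-\rho(p(v))$ does not depend on $v$.
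\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:full}}]
Frameworks on complete graphs are globally rigid by definition, so sufficiency follows from Lemma \ref{lem:suff}.

Suppose that $(G,p)$ is globally rigid and $G\notin\{K_1,K_2,K_3,K_4\}$. Then $(G,p)$ is rigid, so $|E|\geq r(G)=2n-2$ by Lemma \ref{lem:inf}. This forces $n\geq 5$.

Suppose that $G-v$ is disconnected for some $v\in V$. Reflect one component of $G-v$ in the horizontal plane through $p(v)$. This gives an equivalent framework on $\Y$. If $u$ is in the reflected component and $w$ is in another, then their squared distance changes by $4(z_v-z_u)(z_v-z_w)$, where $z_u,z_v,z_w$ are the heights in $(G,p)$. This is nonzero, a contradiction. Hence $G$ is $2$-connected.

Suppose that $G-e$ is not rigid for some $e\in E$, so that $r(G-e)=2n-3$. Fix $w\in V$ and put
\[
N=\{q\in\Y^V:q(w)=0\},\qquad M=\{q\in N:f_{G-e}(q)=f_{G-e}(p)\}.
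\]
Let $p_0$ be the translate of $p$ which lies in $M$. The manifold $N$ has dimension $2n-2$. By translation invariance, restricting a rigidity map to $N$ does not change the rank of its derivative. Lemma \ref{lem:td} shows that, for every $q\in M$,
\begin{equation}\label{eq:td}
\td[\bQ(f_{G-e}(q)):\bQ]=2n-3=\rank df_{G-e}|_q.
\end{equation}
This rank is the maximum, so it is constant near $M$, and $M$ is a $1$-dimensional manifold. It is compact because $G-e$ is connected.

The group $\Sigma$ acts freely on $M$. Indeed, if a non-identity element fixed $q\in M$, then all $z$-coordinates of $q$ would be $0$ or all its $t$-coordinates would be $\pm1$. This would give $\td[\bQ(q):\bQ]\leq n-1$, contrary to \eqref{eq:td}. Hence $M/\Sigma$ is a disjoint union of circles. The squared length of $e$ is a smooth function on $M/\Sigma$, and its derivative at the orbit of $p_0$ is nonzero because $\rank df_G|_{p_0}=2n-2$. It therefore takes the same value at a second point of the same circle. We obtain a $q\in N$, outside the $\Sigma$-orbit of $p_0$, such that $(G,q)$ is equivalent to $(G,p)$. As the isometries which fix $0$ are the elements of $\Sigma$, no isometry of $\Y$ maps $p$ to $q$.

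On the other hand, global rigidity implies that $(K_n,p)$ and $(K_n,q)$ are equivalent. This will contradict Lemma \ref{lem:suff} once we check that $K_n$ is redundantly rigid. The graph $K_{n-1}$ is rigid and has at least four vertices. By Lemma \ref{lem:inf}, a vector in the kernel of $df_{K_n-uv}|_p$ is therefore constant on $V-u$ and on $V-v$, and hence on $V$. Thus $K_n-uv$ is rigid for every edge $uv$, as required.
\end{proof}

\section{Distances to three points}\label{sec:three}

It remains to prove Lemma \ref{lem:three}. We work in the ring $A=\bC[T,T^{-1},Z]$, whose elements we evaluate at points $(t,z)\in\Y$. The squared distance to a point $a_j=(t_j,z_j)$ is given by
\begin{equation}\label{eq:g}
g_j=(Z-z_j)^2+2-t_j^{-1}T-t_jT^{-1}\in A.
\end{equation}
We first show that $A$ can be recovered from three such functions.

\begin{lem}\label{lem:closure}
Let $a_1,a_2,a_3\in\Y$ be separated and put $R=\bC[g_1,g_2,g_3]$.\\
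(a) The integral closure of $R$ in its field of fractions is $A$.\\
(b) If $a\in\Y$ is generic over $\bQ(a_1,a_2,a_3)$, and $a'\in\Y$ satisfies $g_j(a')=g_j(a)$ for $j=1,2,3$, then $a'=a$.
\end{lem}

\begin{proof}
Let $W$ be the $3\times3$ matrix with rows $(1,-t_j^{-1},-t_j)$. Up to scaling rows and columns and permuting columns, it is the Vandermonde matrix of the distinct numbers $t_j$, so it is invertible. We can write \eqref{eq:g} as
\[
\begin{pmatrix}g_1-z_1^2-2\\ g_2-z_2^2-2\\ g_3-z_3^2-2\end{pmatrix}
=W\begin{pmatrix}Z^2+\lambda Z\\ T+\mu Z\\ T^{-1}+\nu Z\end{pmatrix},
\quad\text{where}\quad
W\begin{pmatrix}\lambda\\ \mu\\ \nu\end{pmatrix}=-2\begin{pmatrix}z_1\\ z_2\\ z_3\end{pmatrix}.
\]
Here $\lambda,\mu,\nu\in\bQ(a_1,a_2,a_3)$, and $(\mu,\nu)\neq(0,0)$ since the $z_j$ are not all equal. Thus $R$ contains
\[
P=Z^2+\lambda Z,\qquad Q=T+\mu Z,\qquad S=T^{-1}+\nu Z.
\]
It follows that $Z$ is integral over $R$ and that $A=R[Z]$. Expanding $(Q-\mu Z)(S-\nu Z)=1$ and substituting $Z^2=P-\lambda Z$ gives
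\begin{equation}\label{eq:Z}
DZ=QS+\mu\nu P-1,\quad\text{where }D=\nu Q+\mu S+\lambda\mu\nu\in R.
\end{equation}
The coefficients of $T$ and $T^{-1}$ in $D$ are $\nu$ and $\mu$, so $D\neq0$. Hence $R$ and $A$ have the same field of fractions. Since $A$ is a unique factorisation domain, it is integrally closed, and (a) follows.

In (b), each element of $R$ takes the same value at $a$ and $a'$, and $D(a)\neq0$ by genericity. So $Z(a')=Z(a)$ by \eqref{eq:Z}, and then $T(a')=T(a)$ since $T=Q-\mu Z$.
\end{proof}

\begin{proof}[{\bf Proof of Lemma \ref{lem:three}}]
Write $a_j=(t_j,z_j)$ and $b_j=(t_j',z_j')$, and let $g_j,h_j\in A$ be the squared distances to $a_j,b_j$ respectively, as in \eqref{eq:g}. The hypotheses are unaffected if we replace $K$ by its algebraic closure in $\bC$, and we do so. Choose an irreducible $\Phi\in K[X_1,\dots,X_d]$ which vanishes at $(g_1(a),\dots,g_d(a))=(h_1(b),\dots,h_d(b))$. As $K$ is algebraically closed, $\Phi$ remains irreducible over $\bC$. The element $\Phi(g_1,\dots,g_d)$ of $A$ has coefficients in $K(a_1,\dots,a_d)$ and vanishes at $a$, so it is zero. Similarly $\Phi(h_1,\dots,h_d)=0$.

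The function $g_1$ is not constant, so $d\geq2$. The functions $g_1,g_2$ are algebraically independent over $\bC$, since the coefficient of $ZT^{-2}$ in their Jacobian determinant is $2(t_1-t_2)\neq0$. Hence $d=3$, and the kernel of the map $\bC[X_1,X_2,X_3]\to A$ given by $X_j\mapsto g_j$ is a prime ideal of height one. It contains the irreducible polynomial $\Phi$, so it equals $(\Phi)$. The same is true for the $h_j$. There is therefore a $\bC$-algebra isomorphism $\bC[h_1,h_2,h_3]\to\bC[g_1,g_2,g_3]$ which takes $h_j$ to $g_j$. By Lemma \ref{lem:closure}(a), it extends to an automorphism $\alpha$ of $A$.

The units of $A$ are the nonzero scalar multiples of the powers of $T$, and $\alpha$ induces an automorphism of $A^\times/\bC^\times\cong\bZ$. Hence $\alpha(T)=\gamma T^\epsilon$ with $\gamma\in\bC^\times$ and $\epsilon=\pm1$. The equation $\alpha(h_j)=g_j$ now reads
\begin{equation}\label{eq:alpha}
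(\alpha(Z)-z_j')^2-(Z-z_j)^2=\frac{\gamma T^\epsilon}{t_j'}+\frac{t_j'}{\gamma T^\epsilon}-\frac{T}{t_j}-\frac{t_j}{T}.
\end{equation}
The left side is the product of the two factors $\alpha(Z)-z_j'\pm(Z-z_j)$, at least one of which has positive degree in $Z$. The right side does not involve $Z$, so one factor is zero. Thus $\alpha(Z)=\eta Z+\delta$ for some $\eta=\pm1$ and $\delta\in\bC$, and $z_j'=\eta z_j+\delta$ for every $j$. Both sides of \eqref{eq:alpha} vanish, and the coefficient of $T^\epsilon$ on the right gives $t_j'=\gamma t_j^\epsilon$.

We have shown that $b_j=\rho(a_j)+c$ for all $j$, where $\rho(t,z)=(t^\epsilon,\eta z)$ and $c=(\gamma,\delta)=b_1-\rho(a_1)\in\Y$. Put $a'=\rho(b-c)$. Then $b-b_j=\rho(a'-a_j)$, so $g_j(a')=h_j(b)=g_j(a)$ for all $j$. Lemma \ref{lem:closure}(b) gives $a'=a$, which completes the proof.
\end{proof}

\section{Closing Remarks}

1) Theorem \ref{thm:edge} also implies Theorem \ref{thm:laman}. By Lemma \ref{lem:inf}, it is enough to show that if the edges of a graph $H$, with $m$ vertices and no isolated vertex, index a minimal dependent set of rows of $df_H|_p$ for generic $p$, then $|E(H)|=2m-1$. Such a graph is connected, has $r(H)=|E(H)|-1\leq 2m-2$, and has each edge length algebraic over the others. Near $p$, the fibre of $f_H$ through $p$ is parametrised by some $2m-r(H)$ of the coordinates $t_v,z_v$. Choose $q$ in this fibre so that these coordinates are algebraically independent over $\bQ(p)$. The field $\bQ(q)$ contains them and the entries of $f_H(p)$, so $q$ is generic. By Theorem \ref{thm:edge}, all edges are faithful, so $\bQ(q)\subseteq\bQ(p,q(w))$ for any vertex $w$. Hence $2m-r(H)\leq2$, and $|E(H)|=2m-1$.

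2) The proofs of Theorem \ref{thm:edge} and Lemma \ref{lem:suff} do not use the fact that the points of $q$ have $|t|=1$ and $z\in\bR$. They apply unchanged when $q$ takes values in the complex cylinder $\bC^\times\times\bC$, provided that we allow complex translations.

3) The argument depends on $\Sigma$ being a finite group defined over $\bQ$, since this is what makes the field $L$ in Section \ref{sec:faithful} the same for $p$ and $q$. In the Euclidean plane the corresponding group is $O(2)$, so every edge is faithful and the contraction gives no information.

\begin{thebibliography}{99}

\bibitem{AR} L. Asimow and B. Roth, The rigidity of graphs, \emph{Trans. Amer. Math. Soc.} 245 (1978), 279--289.

\bibitem{Con} R. Connelly, Generic global rigidity, \emph{Discrete Comput. Geom.} 33 (2005), 549--563.

\bibitem{DHN} S. Dewar, J. Hewetson and A. Nixon, Uniquely realisable graphs in analytic normed planes, arXiv:2206.07426.

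\bibitem{Hen} B. Hendrickson, Conditions for unique graph realizations, \emph{SIAM J. Comput.} 21 (1992), 65--84.

\bibitem{JJ} B. Jackson and T. Jord\'an, Connected rigidity matroids and unique realizations of graphs, \emph{J. Combin. Theory Ser. B} 94 (2005), 1--29.

\bibitem{JJS} B. Jackson, T. Jord\'an and Z. Szabadka, Globally linked pairs of vertices in equivalent realizations of graphs, \emph{Discrete Comput. Geom.} 35 (2006), 493--512.

\bibitem{JMN} B. Jackson, T. A. McCourt and A. Nixon, Necessary conditions for the generic global rigidity of frameworks on surfaces, \emph{Discrete Comput. Geom.} 52 (2014), 344--360. Numbering as in arXiv:1306.2346.

\bibitem{JN} B. Jackson and A. Nixon, Global rigidity of generic frameworks on the cylinder, \emph{J. Combin. Theory Ser. B} 139 (2019), 193--229. Numbering as in arXiv:1610.07755.

\bibitem{JV} T. Jord\'an and S. Vill\'anyi, Globally linked pairs of vertices in generic frameworks, arXiv:2307.04451.

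\bibitem{KST} V. E. Kaszanitzky, B. Schulze and S. Tanigawa, Global rigidity of periodic graphs under fixed-lattice representations, \emph{J. Combin. Theory Ser. B} 146 (2021), 176--218.

\bibitem{NOP} A. Nixon, J. C. Owen and S. C. Power, Rigidity of frameworks supported on surfaces, \emph{SIAM J. Discrete Math.} 26 (2012), 1733--1757.

\bibitem{ST} T. Sugiyama and S. Tanigawa, Generic global rigidity in $\ell_p$-space and the identifiability of the $p$-Cayley--Menger varieties, arXiv:2402.18190.

\bibitem{Tan} S. Tanigawa, Sufficient conditions for the global rigidity of graphs, \emph{J. Combin. Theory Ser. B} 113 (2015), 123--140.

\end{thebibliography}

\end{document}
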